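\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\nbhd}[2]{\operatorname{nbhd}_{#2}(#1)}

\title[Efficient coverings by closed curves and surfaces]{Prescribed projections and efficient coverings\\ by closed curves and surfaces}
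\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chang, McDonald and Taylor proved that a measurable plane set can be covered, with null excess, by translates of a strictly convex $C^1$ graph. They asked whether the whole unit circle has this property, and which families of curves have it. We answer the first question affirmatively. In fact the property holds for every rectifiable set containing a curved patch that is not repeated by translation, in every dimension and codimension and for every $\sigma$-finite Borel measure. We answer the second question for real-analytic families with closed connected fibers: the only obstruction is a pair of points lying on exactly the same members. This criterion is false for $C^\infty$ families. We also prove a prescribed projection theorem in which level sets may be tangent to any finite order. The proofs combine Venetian blinds in jet spaces with critical percolation.
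\end{abstract}
\maketitle

\section{Introduction}
The subject of this paper begins with the efficient covering theorem of Davies \cite{Dav}.
\begin{quote}
\textit{Every measurable set $W\subset\R^2$ is contained in a union of lines which exceeds $W$ only by a Lebesgue null set.}
\end{quote}
By duality, this says that the orthogonal projections of a plane set can be prescribed up to null sets. Falconer \cite{Fal} extended the dual statement to all dimensions. Cs\"ornyei \cite{Cs} showed that Davies' theorem holds for every $\sigma$-finite Borel measure, with a residual set of lines through each point of $W$.

Chang, McDonald and Taylor \cite{CMT} replaced lines by translates of the graph of a $C^1$ function on $[0,1]$ with strictly monotone derivative. Together with Fraser and Meyer \cite{CFMMT}, they recently unified this with Davies' theorem. Their result treats one-parameter families of $C^1$ projections of the plane whose level curves turn strictly monotonically with the parameter. In both papers, distinct level curves are never tangent. This excludes the unit circle, since two unit circles can touch, and the circle is posed as an open problem in \cite[Remark 1.5]{CMT}.

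We remove the restriction on tangency. From now on a \emph{measure} is a $\sigma$-finite Borel measure, measurability refers to its completion, and $1\le k<n$.

\begin{dfn}\label{def:eff}
Let $\varnothing\ne A\subset\Gamma\subset\R^n$. We say that $\Gamma$ \textbf{covers efficiently along} $A$ if for every measure $\mu$ on $\R^n$ and every $\mu$-measurable set $W$ there is a $G_\delta$ set $E\subset\R^n$ such that
\begin{enumerate}[label=(\alph*)]
\item $E\cap(y-A)$ is dense in $y-A$ for every $y\in W$; in particular $E+\Gamma\supset W$,
\item $\mu((E+\Gamma)\setminus W)=0$.
\end{enumerate}
\end{dfn}

A \textbf{curved $k$-patch} is a set which, in some orthogonal coordinates, is the graph of a map $f:U\to\R^{n-k}$ on an open ball $U\subset\R^k$, of one of two kinds: either $f$ is $C^1$ and $t\mapsto Df(t)$ is one-to-one, or $k=n-1$ and $f$ is strictly convex. Here is our main result.

\begin{thm}[Efficient covering by rectifiable sets]\label{main}
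Let $\Gamma\subset\R^n$ be a countable union of Lipschitz images of $[0,1]^k$. Suppose that $\Gamma$ contains a curved $k$-patch $A$ such that
\begin{equation}\label{norepeat}
\cH^k(\Gamma\cap(A+v))=0\qquad\text{for every }v\neq0.
\end{equation}
Then $\Gamma$ covers efficiently along $A$.
\end{thm}

Distinct translates of a strictly convex graph in the plane meet at most once, so this contains \cite[Theorem 1.1]{CMT}, without its differentiability hypothesis. It also settles the circle.

\begin{cor}[Circles, spheres and convex surfaces]\label{circle}
Let $\Gamma$ be the unit sphere in $\R^n$, $n\ge2$, or more generally the boundary of a convex body such that some non-empty relatively open part of $\Gamma$ contains no line segment. Let $\mu$ be a measure on $\R^n$.
\begin{enumerate}[label=(\alph*)]
\item For every measurable $W$ there is a $G_\delta$ set $E$ with $E+\Gamma\supset W$ and $\mu((E+\Gamma)\setminus W)=0$.
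\item There is a $\mu$-null set $N$ such that every $y\in\R^n$ lies on a translate of $\Gamma$ contained in $N\cup\{y\}$.
\end{enumerate}
\end{cor}

Part (b) gives a Nikodym set in which only one point is removed from each unit sphere. The construction of Chang and Cs\"ornyei \cite{CC} removes two antipodal points from each unit circle, and that of Chang, Dosidis and Kim \cite[Theorem 1.1]{CDK} removes a great subsphere.

With more smoothness, no curvature hypothesis is needed and there is an exact criterion.

\begin{thm}[Criterion for smooth translates]\label{smooth}
Let $\Gamma\subset\R^n$ be a countable union of compact subsets of $k$-dimensional $C^{k+1}$ submanifolds, and let $A\subset\Gamma$ be a $k$-dimensional $C^{k+1}$ submanifold. Then $\Gamma$ covers efficiently along $A$ if and only if there are no $v\ne0$ and non-empty relatively open $A'\subset A$ with $A'+v\subset\Gamma$.
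\end{thm}

For general families we use the following set-up. Let $X$ be a second countable real-analytic manifold of dimension $d$, and let $Y$ be a locally compact separable metric space. A set $Z\subset X\times Y$ has \textbf{members} $\Gamma_x$ and \textbf{fibers} $Z_y$, and we write $\Phi(E)$ for the union of the members indexed by $E$:
\[
\Gamma_x=\{y:(x,y)\in Z\},\qquad Z_y=\{x:(x,y)\in Z\},\qquad \Phi(E)=\{y:Z_y\cap E\ne\varnothing\}.
\]
Fix $1\le m<d$ and $1\le r\le\infty$. We call $Z$ a \textbf{$C^r$ family} if, near each of its points, it is the zero set of a continuous map $H(x,y)\in\R^m$ whose $x$-derivatives of order at most $r$ are continuous in $(x,y)$, with $D_xH$ of rank $m$. It is \textbf{analytic} if $r=\infty$ and $H$ can be taken real-analytic in $x$. The fibers are then submanifolds of dimension $k=d-m$. Two such submanifolds have \textbf{contact of order $r$} if, in a chart at some common point, they are graphs of maps whose derivatives of order at most $r$ agree at that point.

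\begin{thm}[Efficient covering with tangent fibers]\label{contact}
Let $Z$ be a $C^r$ family, let $\mu$ be a measure on $Y$, and let $W\subset Y$ be measurable. Suppose that $Z_y$ and $Z_{y'}$ do not have contact of order $r$ when $y\in W$ and $y'\notin W$. Then there is a $G_\delta$ set $E\subset X$ such that
\begin{enumerate}[label=(\alph*)]
\item $E\cap Z_y$ is dense in $Z_y$ for every $y\in W$,
\item $\mu(\Phi(E)\setminus W)=0$.
\end{enumerate}
\end{thm}

\begin{cor}[Prescribed projection theorem]\label{proj}
Let $\cA$ be a locally compact separable metric space with a measure $\lambda$, and let $U\subset\cA\times\R^d$ be open. Let $\phi_\alpha:U_\alpha\to\R^m$, $m<d$, be submersions whose derivatives of orders $0$ through $r$ are continuous on $U$. Suppose that level sets of $\phi_\alpha$ and $\phi_\beta$ never have contact of order $r$ when $\alpha\ne\beta$. Let $W_\alpha\subset\phi_\alpha(U_\alpha)$ be such that $\bigcup_\alpha\{\alpha\}\times W_\alpha$ is measurable for the product of $\lambda$ and Lebesgue measure. Then there is a $G_\delta$ set $E\subset\R^d$ such that
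\begin{enumerate}[label=(\alph*)]
\item $\phi_\alpha(E\cap U_\alpha)\supset W_\alpha$ for every $\alpha$,
\item $\phi_\alpha(E\cap U_\alpha)\setminus W_\alpha$ is Lebesgue null for $\lambda$-almost every $\alpha$.
\end{enumerate}
\end{cor}

The case $\cA=\R$, $d=2$, $m=r=1$ contains \cite[Theorem 1.2]{CFMMT}. Taking $\phi_\alpha(x)=|x-\alpha|$ and $r=2$ shows that the pinned distance sets of a subset of $\R^d$ can be prescribed, up to null sets, from almost every pin $\alpha\in\R^d$ at once.

Question 1.4 of \cite{CMT} asks which families of curves admit efficient coverings. One obstruction is immediate: a union of members which contains $W$ also contains
\[
\widehat W=\{y'\in Y: Z_{y'}=Z_y\text{ for some }y\in W\}.
\]

\begin{thm}[Criterion for analytic families]\label{analytic}
Let $Z$ be an analytic family whose fibers are non-empty, connected and closed in $X$. Let $\mu$ be a measure on $Y$ and let $W$ be measurable. There is a set $E$ with $\Phi(E)\supset W$ and $\mu(\Phi(E)\setminus W)=0$ if and only if $\widehat W\setminus W$ is $\mu$-null. In particular, such a set exists for all $\mu$ and $W$ if and only if distinct points have distinct fibers.
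\end{thm}

Thus efficient coverings exist for $k$-planes in $\R^n$ and for translates of any compact connected analytic $k$-dimensional submanifold without boundary. Great circles efficiently cover exactly the measurable subsets of $S^2$ which are antipodally symmetric up to a set of area zero. Analyticity cannot be weakened to smoothness, even for plane curves and Lebesgue measure.

\begin{thm}[A smooth counterexample]\label{counter}
There is $\psi\in C^\infty(\R^2)$ such that the curves
\[
\Gamma_{(t,s)}=\{(a,s-\psi(a,t)):a\in\R\},\qquad (t,s)\in\R^2,
\]
have the following properties.
\begin{enumerate}[label=(\alph*)]
\item The fibers of distinct points have no arc in common.
\item There is a compact $W\subset\R^2$ such that $\Phi(E)\setminus W$ is not Lebesgue null whenever $\Phi(E)\supset W$.
\end{enumerate}
\end{thm}

\begin{rmk}
Chang, Chen, Guo, Shen, Yang and Zahl \cite{CCGSYZ} characterize the analytic families of plane curves which admit Nikodym sets. There, only a part of positive length of each selected curve must lie in a null set. An efficient covering must control the whole curve.
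\end{rmk}

\begin{rmk}
Hypothesis \eqref{norepeat} cannot be dropped. If $\Gamma=\Gamma_0\cup(\Gamma_0+v)$, then $E+\Gamma$ contains $y+v$ or $y-v$ whenever it contains $y$, so small balls have no efficient covering. Two matters remain unresolved here. We do not know what happens for translates of a general $C^1$ plane curve containing no strictly convex arc. Also, the necessity in Theorem \ref{smooth} uses the density requirement in Definition \ref{def:eff}, whereas Theorem \ref{analytic} characterizes bare existence.
\end{rmk}

\subsection{Notation and elementary facts}\label{notation}
Replacing $\mu$ by an equivalent measure, we assume from now on that it is a finite measure on $Y$. It is then inner regular with respect to compact sets.

Points of $\R^d=\R^k\times\R^m$ are written $(t,s)$, and $\M$ is the space of $m\times k$ matrices. The norm $\|\cdot\|$ of a vector or matrix is the largest absolute value of an entry, and $\nbhd{H}{\delta}$ is the open $\delta$-neighborhood of $H$ in this norm. The Lebesgue measure of a set $H$ is $|H|$. Cubes are closed, non-degenerate and axis-parallel. We put
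\[
\pi_p(t,s)=s-pt\quad(p\in\M),\qquad j^rf(t)=(t,f(t),Df(t),\dots,D^rf(t)),
\]
and $\gr f$ is the graph of $f$. A map $f$ on a cube is \textbf{$\kappa$-flat} if $\|f(t+he_j)-f(t)\|\le\kappa|h|$ for each coordinate vector $e_j$, whenever both points lie in the cube.

A \textbf{list} is a finite, possibly empty, sequence. Lists of different lengths are at distance $1$. For lists of equal length we use the largest distance between corresponding entries, truncated at $1$.

For compact $G\subset X\times Y$, let $\Phi_G(D)=\{y:G_y\cap D\ne\varnothing\}$. This set is compact if $D$ is closed, and $\sigma$-compact if $D$ is open. If $X=\R^d$ and $H$ is compact, then
\begin{equation}\label{thicken}
\Phi_G(\nbhd{H}{\delta})\downarrow\Phi_G(H)\quad\text{and}\quad\pi_p(\nbhd{H}{\delta})\downarrow\pi_p(H)\qquad\text{as }\delta\downarrow0.
\end{equation}
So compact sets can be thickened to open sets at arbitrarily small cost, as in the small neighborhood lemma of \cite{CC}.

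\subsection{Outline of the argument}
We seek open sets which are dense in the fibers over $W$ and miss most other fibers. The set $E$ is a countable intersection of these. Section \ref{blinds} constructs Venetian blinds which distinguish two fibers by their tangent planes. Section \ref{key} gives two ways to distinguish fibers which are tangent.

The first is to lift the fibers. Two touching unit circles have the same slope but different second derivatives. Their lifts to the space of points and slopes therefore have different tangents, and blinds in that space can tell them apart. Membership in the resulting open set is a condition on points and slopes, which a second system of blinds can test in the original space. Induction handles contact of any finite order.

The second uses no second derivatives. A point and a tangent plane determine at most one translate of a curved patch. Using this information, we test each wanted translate over one of finitely many points $t$, chosen at random through a binary tree. Every wanted translate passes its test, while an unwanted one passes only if a critical percolation process survives. The use of percolation in Kakeya-type constructions is due to Bateman and Katz \cite{BK}.

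Section \ref{proofs} deduces the covering theorems, and the appendix proves Theorem \ref{counter}.

\section{The Venetian blind construction}\label{blinds}

\subsection{Blinds in the plane}
We write the iterated blinds of \cite{Fal,CMT} as a sum of sawtooth functions, in the spirit of Sawyer's construction \cite{Saw}. Let $\{\cdot\}$ denote the fractional part. For positive integers $N,R$, put
\[
\tau(s)=-\frac1N\sum_{i=0}^{N^2-1}2^{-i}\{2^is\},
\]
and let $V_{N,R}\subset[-2/N,0]\times[-R,R]$ be the closure of $\{(\tau(s),s):-R\le s<R\}$.

\begin{lem}[Covering and small projections]\label{saw}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item $V_{N,R}$ meets the graph of every continuous non-decreasing $f:[-2/N,0]\to(-R,R)$.
\item If $q\ge1/N$, then $|\{s+qh:(h,s)\in V_{N,R}\}|\le4Rq/N$.
\end{enumerate}
\end{lem}
\begin{proof}
The function $\tau$ is upper semicontinuous and right-continuous, with values in $(-2/N,0]$. By semicontinuity there is a largest $h_*\in[-2/N,0]$ with $h_*\le\tau(f(h_*))$. If $h_*=0$, equality holds. Otherwise $h>\tau(f(h))$ for $h>h_*$. Letting $h\downarrow h_*$ gives equality again, since $f$ is non-decreasing and $\tau$ is right-continuous. This proves (a).

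For (b), let $l=\lceil N/q\rceil\le N^2$. On a half-open dyadic interval $I$ of length $2^{1-l}$, the first $l$ terms of $\tau$ form an affine function of slope $-l/N$, and the remaining terms oscillate by at most $|I|/N$. Thus $s+q\tau(s)$ maps $I$ into a closed interval of length
\[
\big(|1-ql/N|+q/N\big)|I|\le2q|I|/N.
\]
Now sum over the finitely many such $I$ in $[-R,R)$.
\end{proof}

\subsection{Blinds in higher dimensions}

\begin{lem}[Blinds for flat graphs]\label{model}
Let $w\subset\R^k$ be a cube with center $t_w$, and let $\kappa,\e>0$. Let $\nu$ be a finite measure concentrated on a bounded subset of $\{p\in\M:\|p\|>\kappa\}$. There is a compact $P\subset w\times\R^m$ such that
\begin{enumerate}[label=(\alph*)]
\item $P$ meets the graph of every $\kappa$-flat $f:w\to\R^m$ with $f(t_w)\in[0,1]^m$,
\item $\int|\pi_p(P)|\,d\nu(p)<\e$.
\end{enumerate}
\end{lem}
\begin{proof}
The maps in (a) form a compact set $\cK$ in the uniform norm. Choose an integer $R$ with $\|f(t)\|+2\kappa<R$ for all $f\in\cK$ and $t\in w$. Fix indices $i,j$ and a sign, and let $\M_{ij}^\pm=\{p:\pm p_{ij}<-\kappa\}$. For $t_1$ in the interior of $w$ and $N$ large, consider the compact set
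\[
H=\{(t_1+he_j,s):\|s\|\le R,\ (h,\pm s_i+\kappa h)\in V_{N,R}\}.
\]
If $f\in\cK$, then $h\mapsto\pm f_i(t_1+he_j)+\kappa h$ is non-decreasing. By Lemma \ref{saw}(a), $\gr f$ meets $H$ over a point within $2/N$ of $t_1$.

If $p\in\M_{ij}^\pm$, then $q=\mp p_{ij}-\kappa$ is positive. Up to sign and an additive constant, the $i$th coordinate of $\pi_p$ on $H$ is $(\pm s_i+\kappa h)+qh$. All coordinates of $\pi_p$ on $H$ are bounded, uniformly in $N$ and for bounded $p$. Lemma \ref{saw}(b) and dominated convergence give
\[
\int_{\M_{ij}^\pm}|\pi_p(H)|\,d\nu(p)\to0\qquad(N\to\infty).
\]
Let $t_1$ run through a sequence which lists each rational interior point of $w$ infinitely often, and let $N$ grow sufficiently fast along the sequence. Thicken the sets $H$ by \eqref{thicken} and take their union. We obtain an open set $D_{ij}^\pm$ whose intersection with $\gr f$ is dense in $\gr f$ for every $f\in\cK$, and such that
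\[
\int_{\M_{ij}^\pm}|\pi_p(D_{ij}^\pm)|\,d\nu(p)<\frac{\e}{2km}.
\]
The intersection $D$ of these $2km$ sets is still open and dense in each graph. Since the sets $\M_{ij}^\pm$ cover $\{\|p\|>\kappa\}$, we have $\int|\pi_p(D)|\,d\nu<\e$. Each graph meets an open ball whose closure lies in $D\cap(w\times\R^m)$. By compactness of $\cK$, finitely many such balls suffice for all the graphs. Let $P$ be the union of their closures.
\end{proof}

\subsection{Testing the tangent plane}
We use two weak notions of tangent, one for the graphs to be met and one for the sets to be avoided.

\begin{dfn}
A map $f$, continuous near $t_0$, has \textbf{sector derivative} $p\in\M$ at $t_0$ if for every $\kappa>0$ there is a cube $w$ such that $f(t)-pt$ is $\kappa$-flat on $t_0+\rho w$ for all small $\rho>0$.

A list $J$ in $\R^m\times\M$ is a \textbf{tangent list} of a compact set $C\subset\R^d$ over $t_0$ if the following holds for every $\delta>0$ and all sufficiently small $\rho>0$. For each $(t,s)\in C$ with $\|t-t_0\|\le\rho$, some entry $(b,p)$ of $J$ satisfies $\|s-b-p(t-t_0)\|\le\delta\rho$.
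\end{dfn}

\begin{lem}[Existence of tangents]\label{tangents}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item If $f$ is $C^1$ near $t_0$, then $Df(t_0)$ is a sector derivative. If $f$ is convex near $t_0$, then some element of the subdifferential $\partial f(t_0)$ is a sector derivative.
\item Let $B\subset\R^d$ be a Lipschitz image of $[0,1]^k$. There are a Borel set $T_0\subset\R^k$ of full measure and a Borel map $t\mapsto J(t)$ on $T_0$ such that $J(t)$ is a tangent list of $B$ over $t$, and $(t,b)\in B$ for each entry $(b,p)$ of $J(t)$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) The $C^1$ case is clear. The subdifferential of a convex function is monotone and locally bounded, and has closed graph \cite[Section 24]{Roc}. Let $p\in\partial f(t_0)$ have maximal Euclidean norm. Suppose that $\rho_i\downarrow0$, $v_i\to p$ and $q_i\in\partial f(t_0+\rho_iv_i)$. Monotonicity gives $(q_i-p)\cdot v_i\ge0$. Any limit point $q$ of $(q_i)$ thus lies in $\partial f(t_0)$ and satisfies $(q-p)\cdot p\ge0$, which forces $q=p$. Hence a sufficiently small cube $w$ centered at $p$ has the required property.

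(b) Write $B=\gamma([0,1]^k)$, where $\gamma=(\gamma_1,\gamma_2)$ is Lipschitz with values in $\R^k\times\R^m$. Apply Rademacher's theorem and the area formula \cite[Chapter 3]{EG}. For $t$ in a Borel set $T_0$ of full measure, $\gamma_1^{-1}(t)$ is finite and consists of interior points $u$ at which $\gamma$ is differentiable and $D\gamma_1(u)$ is invertible. Let $J(t)$ list the corresponding pairs
\[
\big(\gamma_2(u),\,D\gamma_2(u)D\gamma_1(u)^{-1}\big).
\]
The order can be chosen in a Borel way, since a Borel set with countable sections is a countable union of Borel graphs \cite[Theorem 18.10]{Kec}. If $\|\gamma_1(u')-t\|\le\rho$ and $\rho$ is small, then by compactness $u'$ is close to some $u\in\gamma_1^{-1}(t)$. Invertibility of $D\gamma_1(u)$ gives $\|u'-u\|=O(\rho)$, and differentiability at $u$ gives the required error $o(\rho)$.
\end{proof}

\begin{lem}[Tangent plane test]\label{test}
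Let $G\subset\R^d\times Y$ and $S\subset\R^m\times\M$ be compact, let $\Omega\subset Y$ be Borel, and let $t_0\in\R^k$. Suppose that for $y\in\Omega$ the set $G_y$ has a tangent list $J_y$ over $t_0$, Borel in $y$, with no entry in $S$. For every $\e>0$ there is an open $D\subset\R^d$ such that
\begin{enumerate}[label=(\alph*)]
\item $(t_0,f(t_0))\in\overline{D\cap\gr f}$ whenever $f$ has a sector derivative $p$ at $t_0$ with $(f(t_0),p)\in S$,
\item $\mu(\Omega\cap\Phi_G(D))<\e$.
\end{enumerate}
\end{lem}
\begin{proof}
After removing a set of arbitrarily small measure from $\Omega$, we may assume that the lists have bounded length and bounded entries, and that all entries are at distance more than $2\kappa$ from $S$, for some $\kappa>0$. Cover $S$ by finitely many balls of radius $\kappa/2$ centered in $S$. By taking a union at the end, it suffices to prove the lemma with (a) restricted to pairs $(f(t_0),p)$ in one of these balls. If its center is $(b_0,p_0)$, the change of variables $(t,s)\mapsto(t-t_0,s-b_0-p_0(t-t_0))$ lets us assume that $t_0,b_0,p_0$ are all zero.

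\emph{Claim.} For every cube $w$ and $\eta>0$, there are $\rho\in(0,\eta)$ and a compact $H\subset\rho w\times\R^m$ such that $\mu(\Omega\cap\Phi_G(H))<\eta$ and $H$ meets the graph of every $\kappa$-flat map $\rho w\to[-\kappa,\kappa]^m$.

Let $J'_y$ be the list of entries $(b,p)$ of $J_y$ with $\|b\|\le2\kappa$. These satisfy $\|p\|>2\kappa$. Apply Lemma \ref{model} to
\[
\nu=\int_\Omega\sum_{(b,p)\in J'_y}\delta_p\,d\mu(y),
\]
where $\delta_p$ is the unit mass at $p$. We get a set $P$, and then a number $\delta>0$, with $\int|\nbhd{\pi_p(P)}{2\delta}|\,d\nu<\eta$. For $u\in[0,1]^m$, put
\[
H_{\rho,u}=\{\rho(t',s'+u+z):(t',s')\in P,\ z\in\Z^m\}\cap\{\|s\|\le\kappa\}.
\]
This compact set meets every graph in the claim. Indeed, $t'\mapsto f(\rho t')/\rho-u-z$ is $\kappa$-flat on $w$, and for a suitable $z$ its value at $t_w$ lies in $[0,1]^m$.

Fix $y\in\Omega$, and let $\rho$ be small depending on $y$ but not on $u$. If $(t,s)\in G_y\cap H_{\rho,u}$, then $\|s-b-pt\|\le\delta\rho$ for an entry $(b,p)$ of $J_y$. Since $\|s\|\le\kappa$ and $t=O(\rho)$, this entry belongs to $J'_y$. Dividing by $\rho$ gives
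\[
b/\rho-u\in\Z^m+\nbhd{\pi_p(P)}{2\delta}.
\]
The set of $u\in[0,1]^m$ satisfying this has measure at most $|\nbhd{\pi_p(P)}{2\delta}|$. By Fubini's theorem and the reverse Fatou lemma,
\[
\limsup_{\rho\to0}\int_{[0,1]^m}\mu(\Omega\cap\Phi_G(H_{\rho,u}))\,du\le\int|\nbhd{\pi_p(P)}{2\delta}|\,d\nu(p)<\eta.
\]
Suitable $\rho$ and $u$ prove the claim.

Apply the claim infinitely often to each rational cube, with all the numbers $\eta$ summing to less than $\e$. Thicken the resulting sets by \eqref{thicken}, and let $D$ be their union. Then (b) holds. If $f$ has sector derivative $p$ at $0$ and $\|f(0)\|,\|p\|\le\kappa/2$, then for some rational cube $w$ and all small $\rho$, the map $f$ is $\kappa$-flat and bounded by $\kappa$ on $\rho w$. So $\gr f$ meets $D$ over $\rho w$ for arbitrarily small $\rho$. This proves (a).
\end{proof}

\section{Key lemmas for tangent fibers}\label{key}
The first key lemma passes from tangent planes to jets of any order.

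\begin{lem}[Jet test]\label{jets}
Let $1\le r<\infty$, and let $U\subset\R^k$ and $V\subset Y$ be open. Let $g_y(t)\in\R^m$ have $t$-derivatives of orders $0$ through $r$ which are continuous on $U\times V$. For a compact $R\subset U\times V$, put
\[
G=\{(t,g_y(t),y):(t,y)\in R\},\qquad\cJ=\{j^rg_y(t):(t,y)\in R\}.
\]
For every $\e>0$ there is an open $D\subset\R^d$ such that
\begin{enumerate}[label=(\alph*)]
\item $(t,f(t))\in\overline{D\cap\gr f}$ whenever $f$ is $C^r$ near $t$ and $j^rf(t)\notin\cJ$,
\item $\mu(\Phi_G(D))<\e$.
\end{enumerate}
\end{lem}
\begin{proof}
We use induction on $r$, for all $m$ at once. Let $r=1$. Over any $t_0$, the set $G_y$ has a tangent list consisting of $(g_y(t_0),Dg_y(t_0))$ if $(t_0,y)\in R$, and empty otherwise. Apply Lemma \ref{test} with $\Omega=Y$ to every rational $t_0$ and every rational cube $S$ such that $\{t_0\}\times S$ misses $\cJ$. Choose the errors with sum less than $\e$, and let $D$ be the union of the resulting sets. If $j^1f(t)\notin\cJ$, then $j^1f(t_0)\notin\cJ$ for all rational $t_0$ near $t$, because $\cJ$ is compact. All the points $(t_0,f(t_0))$ then lie in $\overline{D\cap\gr f}$, and hence so does $(t,f(t))$.

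Now let $r\ge2$. Apply the case $r-1$, with error $\e/2$, to the lifts $\tilde g_y=(g_y,Dg_y)$. Denote the associated sets by $\tilde G$, $\tilde\cJ$ and $\tilde D\subset\R^k\times\R^m\times\M$. Choose a compact $L\subset Y\setminus\Phi_{\tilde G}(\tilde D)$ with $\mu(Y\setminus L)<\e/2$. Then
\[
j^1g_y(t)\notin\tilde D\qquad\text{for all }(t,y)\in R'=R\cap(U\times L).
\]
Let $D$ be given by the case $r=1$ for $R'$, with error $\e/2$. Then (b) holds.

Suppose $j^rf(t)\notin\cJ$, and let $\tilde f=(f,Df)$. Then $j^{r-1}\tilde f(t)\notin\tilde\cJ$, so there are $t_i\to t$ with $j^1f(t_i)=(t_i,\tilde f(t_i))\in\tilde D$. These are not among the $1$-jets coming from $R'$. Thus $(t_i,f(t_i))\in\overline{D\cap\gr f}$, and (a) follows in the limit.
\end{proof}

In the second key lemma, $\xi_t(y)$ should be thought of as the list of wanted fibers which are tangent over $t$ to the unwanted fiber $G_y$.

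\begin{lem}[Percolation lemma]\label{perc}
Let $K\subset\R^n$ be compact, let $T\subset\R^k$ be Borel with $|T|>0$, and let $\Omega\subset Y$ be Borel. Let $\xi_t(y)$ be a list in $K$ which is a Borel function of $(t,y)\in T\times\Omega$. Suppose that
\begin{equation}\label{nonatomic}
|\{t\in T:z\text{ is an entry of }\xi_t(y)\}|=0\qquad\text{for all }y\in\Omega,\ z\in K.
\end{equation}
Then for every $\e>0$ there are finitely many points $t_\sigma\in T$ and compact sets $K_\sigma$ with $\bigcup_\sigma K_\sigma=K$ such that
\[
\mu\{y\in\Omega:\text{for some $\sigma$, the list $\xi_{t_\sigma}(y)$ has an entry in $K_\sigma$}\}<\e.
\]
\end{lem}
\begin{proof}
Measurable maps from $\Omega$ to lists, modulo null sets, form a separable metric space under $\int_\Omega\operatorname{dist}(\xi,\xi')\,d\mu$. Convergence in this space is convergence in measure. By Fubini's theorem, $t\mapsto\xi_t$ is a Borel map into it. By Lusin's theorem we may shrink $T$ so that this map is continuous and every non-empty relatively open subset of $T$ has positive measure.

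Call $t,t'\in T$ \emph{unrelated} if $\xi_t(y)$ and $\xi_{t'}(y)$ have no common entry for almost every $y$. By \eqref{nonatomic} and Fubini's theorem, each $t$ is unrelated to almost every $t'$.

Fix $t_\varnothing\in T$, and choose $N$ so that $\xi_{t_\varnothing}(y)$ has length at most $N$ on a set $\Omega_0$ with $\mu(\Omega\setminus\Omega_0)<\e/2$. Define
\[
q_0=1,\qquad q_{j+1}=1-(1-q_j/2)^2=q_j-q_j^2/4.
\]
This sequence decreases to $0$. Fix $h\ge1$ with $Nq_h\mu(\Omega)<\e/2$.

\emph{Step 1: the tree.} For $j=1,\dots,h$ we choose points $t_\sigma\in T$ indexed by $\sigma\in\{0,1\}^j$, a grid $\cP_j$ of congruent cubes in $\R^n$, and a Borel set $\Omega_j\subset\Omega_{j-1}$ with $\mu(\Omega\setminus\Omega_j)<\e/2$. We require the following for $y\in\Omega_j$.
\begin{enumerate}[label=(\roman*)]
\item The lists $\xi_{t_\sigma}(y)$ with $|\sigma|\le j$ all have the same length. Write $\xi^l_\sigma(y)$ for their entries.
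\item For each $l$ and each $\sigma$ with $1\le|\sigma|\le j$, there is a cube $c^l_\sigma(y)\in\cP_{|\sigma|}$ whose interior contains $\xi^l_{\sigma'}(y)$ for every word $\sigma'$ of length at most $j$ which begins with $\sigma$.
\item For fixed $l$, distinct words $\sigma$ of the same length have distinct cubes $c^l_\sigma(y)$.
\end{enumerate}
Suppose level $j-1$ has been chosen. Choose the points of level $j$ one at a time, pairwise unrelated, with $t_{\sigma0}$ and $t_{\sigma1}$ close to $t_\sigma$. Having a given length, and having entries in given open cubes, are open conditions on a list. By continuity in measure, if the new points are close enough to their parents, then (i) and the instances of (ii) with $|\sigma|<j$ hold after removing an arbitrarily small subset of $\Omega_{j-1}$.

For almost every $y$, different lists of level $j$ have no common entry. After another arbitrarily small removal, their entries are separated by a fixed positive distance. Take a grid $\cP_j$ whose cubes have smaller diameter. Translate it so that, for almost every $y$, none of these entries lies on the boundary of a cube; almost every translation does this. Removing a null set completes the induction.

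\emph{Step 2: the random covering.} Assign independent fair bits $\beta_j(c)$ to the cubes $c\in\cP_j$, $1\le j\le h$, which meet $K$. For $\sigma\in\{0,1\}^h$, let
\[
K_\sigma=K\cap\bigcap_{j=1}^h\ \bigcup\{c\in\cP_j:\beta_j(c)=\sigma_j\}.
\]
These compact sets cover $K$. Fix $y\in\Omega_h$ and an index $l$. By (ii), we have $\xi^l_\sigma(y)\in K_\sigma$ exactly when
\[
\beta_j\big(c^l_{\sigma_1\dots\sigma_j}(y)\big)=\sigma_j\qquad\text{for }j=1,\dots,h.
\]
Call the vertex $\sigma_1\dots\sigma_j$ of the binary tree open if the $j$th equation holds. By (iii), the non-root vertices are open independently with probability $1/2$. The probability of an open path from the root to level $h$ is $q_h$, since the two subtrees of the root give the recursion defining $q_j$.

There are at most $N$ indices $l$. So the expected measure of the set in the statement is less than $\e/2+Nq_h\mu(\Omega)<\e$, and some choice of the bits works.
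\end{proof}

\section{Proofs of the main theorems}\label{proofs}
We first describe how open sets of the kind constructed above produce efficient coverings. The passage to residual sets follows the form of Cs\"ornyei's theorem \cite{Cs}.

\begin{dfn}
Let $F,G\subset X\times Y$, with $G$ compact. We write $F\perp G$ if for every $\e>0$ there is an open $D\subset X$ such that $D\cap F_y$ is dense in $F_y$ for every $y$, and $\mu(\Phi_G(D))<\e$.
\end{dfn}

\begin{lem}[Localization]\label{local}
Suppose that any two points $(x,y)\in F$ and $(x,y')\in G$ have neighborhoods $F'$ in $F$ and $G'$ in $G$, with $F'$ relatively open and $G'$ compact, such that $F'\perp G'$. Then $F\perp G$.
\end{lem}
\begin{proof}
The relation $\perp$ is preserved when $F$ is replaced by a relatively open subset. It is preserved by countable unions on the left, by taking the union of sets $D$ with summable errors. It is preserved by finite unions on the right, by intersecting the sets $D$.

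Points of $F$ and $G$ with different first coordinates trivially have neighborhoods as in the statement. So, given a point of $F$, we can cover $G$ by finitely many sets $G'$ and intersect the corresponding sets $F'$. This gives a neighborhood $F''$ of the point with $F''\perp G$. Countably many such neighborhoods cover $F$.
\end{proof}

\begin{lem}[Separation produces efficient coverings]\label{baire}
Let $W\subset Y$ be measurable, and let $F\subset X\times W$ have locally compact fibers. Let $Z=\bigcup_{l\ge1}Z^l$. Suppose that for every $l$ and every compact $L\subset Y\setminus W$, the set $G=Z^l\cap(X\times L)$ is compact and $F\perp G$. Then there is a $G_\delta$ set $E$ such that $E\cap F_y$ is dense in $F_y$ for all $y$, and $\mu(\Phi(E)\setminus W)=0$.
\end{lem}
\begin{proof}
Choose compact sets $L_j\subset Y\setminus W$ whose union is almost all of $Y\setminus W$. Let $D_{ijl}$ witness $F\perp Z^l\cap(X\times L_j)$ with error $1/i$, and put $E=\bigcap_{i,j,l}D_{ijl}$. Baire's theorem in $F_y$ gives the density. For each $j$ and $l$, the set of $y\in L_j$ for which $Z^l_y$ meets $E$ is null. Hence $\Phi(E)\setminus W$ is null.
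\end{proof}

\subsection{Translates of rectifiable sets}

\begin{proof}[Proof of Theorem \ref{main}]
Write $\Gamma=\bigcup_l\Gamma_l$, where each $\Gamma_l$ is a Lipschitz image of $[0,1]^k$. We apply Lemma \ref{baire} with $X=Y=\R^n$ and
\begin{equation}\label{transl}
Z^l=\{(x,y):y-x\in\Gamma_l\},\qquad F=\{(x,y):y\in W,\ y-x\in A\}.
\end{equation}
Fix $l$ and a compact $L$ disjoint from $W$, and put $G=Z^l\cap(X\times L)$. Thus $G_y=y+B$ for $y\in L$, where $B=-\Gamma_l$. We must show that $F\perp G$.

The set $-A$ is a curved $k$-patch. Choose coordinates in which $-A=\gr f$, with $f:U\to\R^m$ as in the definition. For $z=(a,b)$, the set $z-A$ is the graph of $f_z(t)=b+f(t-a)$. Consider rational cubes $K\subset\R^n\setminus L$ and $Q\subset\R^k$ such that $Q\subset a+U$ for all $(a,b)\in K$. It suffices to find, for each such pair and each $\e>0$, an open set $D$ with $\mu(\Phi_G(D))<\e$ such that
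\begin{equation}\label{goal}
\text{for every }z\in K\text{ there is }t\in Q\text{ with }(t,f_z(t))\in\overline{D\cap\gr f_z}.
\end{equation}
Indeed, the union of these sets over all pairs $(K,Q)$, with summable errors, meets $\gr f_z$ in a dense subset for every $z\notin L$.

In the $C^1$ case write $\partial f(t)=\{Df(t)\}$. In both cases the sets $\partial f(t)$, $t\in U$, are pairwise disjoint, and the set
\[
\{(t,f_z(t),p,z):t\in Q,\ z\in K,\ p\in\partial f_z(t)\}
\]
is compact. Its first three coordinates determine $z=(a,b)$, since $p$ determines $t-a$ and then $f_z(t)$ determines $b$. So this set is the graph of a continuous map $z=\Psi(t,s,p)$ with compact domain.

Take $T_0$ and $J$ for $B$ from Lemma \ref{tangents}(b). If $y=(a,b)\in L$ and $t-a\in T_0$, then adding $(b,0)$ to each entry of $J(t-a)$ gives a tangent list $J_y(t)$ of $G_y$ over $t$. Let $\xi_t(y)$ list the values $\Psi(t,s,p)$, as $(s,p)$ runs through those entries of $J_y(t)$ for which this value is defined. If $t-a\notin T_0$, let $\xi_t(y)$ be empty. Let $T$ be the set of $t\in Q$ such that $J_y(t)$ is defined for $\mu$-almost every $y\in L$. By Fubini's theorem, $T$ is Borel and has full measure in $Q$.

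If $z$ is an entry of $\xi_t(y)$, then $t$ lies in the projection to $\R^k$ of
\[
(y-\Gamma)\cap(z-A)=y-\big(\Gamma\cap(A+y-z)\big).
\]
Since $K\cap L=\varnothing$, we have $y\ne z$, and this projection is null by \eqref{norepeat}. So Lemma \ref{perc} applies with $\Omega=L$ and error $\e/2$. Let $t_\sigma$ and $K_\sigma$ be its output, and define the compact sets
\[
S_\sigma=\{(s,p):\Psi(t_\sigma,s,p)\text{ is defined and lies in }K_\sigma\}.
\]
There is a Borel set $\Omega'\subset L$ with $\mu(L\setminus\Omega')<\e/2$ such that, for every $y\in\Omega'$ and every $\sigma$, the list $J_y(t_\sigma)$ is defined and has no entry in $S_\sigma$. Apply Lemma \ref{test} to each triple $(t_\sigma,S_\sigma,\Omega')$, with total error less than $\e/2$. Let $D$ be the union of the resulting sets. Then $\mu(\Phi_G(D))<\e$.

Each $z\in K$ lies in some $K_\sigma$. By Lemma \ref{tangents}(a), $f_z$ has a sector derivative $p\in\partial f_z(t_\sigma)$ at $t_\sigma$, and then $(f_z(t_\sigma),p)\in S_\sigma$. This proves \eqref{goal}.
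\end{proof}

\begin{proof}[Proof of Corollary \ref{circle}]
Write $\Gamma=\partial C$. This is a finite union of Lipschitz images of $[0,1]^{n-1}$, and it has a relatively open subset $A$ which is a strictly convex graph over a ball. Suppose that $\Gamma\cap(A+v)$ has positive $\cH^{n-1}$ measure. Two Lipschitz hypersurfaces have the same tangent plane at almost every common point. So some hyperplane $\Pi$ supports both $C$ and $C+v$ at a point $x\in\Gamma\cap(A+v)$. Since $A$ contains no segment, $\Pi\cap(C+v)=\{x\}$.

If the bodies lay on opposite sides of $\Pi$, they would meet only at $x$, which is impossible. So they lie on the same side, and then $\Pi+v=\Pi$. This gives $x+v\in\Pi\cap(C+v)$, so $v=0$. Thus \eqref{norepeat} holds, and (a) follows from Theorem \ref{main}.

For (b), apply Theorem \ref{main} to each member $W_j$ of a countable base of $\R^n$, obtaining sets $E_j$. Put $N=\bigcup_j((E_j+\Gamma)\setminus W_j)$. Given $y$, Baire's theorem provides $x\in y-A$ which lies in $E_j$ whenever $y\in W_j$. Any point of $x+\Gamma$ other than $y$ lies outside one of these $W_j$, and hence lies in $N$.
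\end{proof}

\subsection{General families}

\begin{proof}[Proof of Theorem \ref{contact}]
The set $Z$ is locally closed, so it is a countable union of compact sets $Z^l$. Put $F=Z\cap(X\times W)$, and let $G=Z^l\cap(X\times L)$ be as in Lemma \ref{baire}. It suffices to verify the hypothesis of Lemma \ref{local}.

Let $(x,y)\in F$ and $(x,y')\in G$. Choose a chart at $x=(t_0,s_0)$ in which the tangent planes of both $Z_y$ and $Z_{y'}$ are graphs over $\R^k$. By the implicit function theorem, $Z$ has the form $\{(t,f_z(t),z)\}$ near $(x,y)$ and the form $\{(t,g_z(t),z)\}$ near $(x,y')$. The $t$-derivatives of order at most $r$ are continuous in $(t,z)$. Since $y\in W$ and $y'\notin W$, there is a finite $r'$ with $1\le r'\le r$ and $j^{r'}f_y(t_0)\ne j^{r'}g_{y'}(t_0)$. For small neighborhoods $F'$ and $G'$, no $r'$-jet coming from $F'$ equals one coming from $G'$. Lemma \ref{jets} gives $F'\perp G'$.
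\end{proof}

\begin{proof}[Proof of Corollary \ref{proj}]
Take $Y=\cA\times\R^m$ with the product measure, and let
\[
Z=\{(x,(\alpha,s)):x\in U_\alpha,\ \phi_\alpha(x)=s\}.
\]
Distinct fibers with the same $\alpha$ are disjoint. So the fibers of distinct points never have contact of order $r$. Apply Theorem \ref{contact} and Fubini's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{analytic}]
Necessity was noted in the introduction. Suppose that $Z_y$ and $Z_{y'}$ have contact of infinite order. The set of points where they do is open in each fiber by analyticity. It is closed because the fibers are closed and their jets are continuous. By connectedness, $Z_y=Z_{y'}$.

If $\widehat W\setminus W$ is null, then $\widehat W$ is measurable, and Theorem \ref{contact} applies to it with $r=\infty$. This proves sufficiency. For the last assertion, distinct fibers give $\widehat W=W$. If instead $Z_y=Z_{y'}$ with $y\ne y'$, take $W=\{y\}$ and let $\mu$ be the unit mass at $y'$.
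\end{proof}

\subsection{Translates of smooth sets}

\begin{lem}[Jets determine position]\label{rank}
Let $f$ be a $C^{k+1}$ map on an open set $U\subset\R^k$. Suppose that no non-empty relatively open subset of $\gr f$ has a non-zero translate contained in $\gr f$. Then $t\mapsto(Df(t),\dots,D^kf(t))$ is an immersion on a dense open subset of $U$.
\end{lem}
\begin{proof}
For $0\le j\le k$, let
\[
N_j(t)=\{v\in\R^k:\partial_vD^if(t)=0\text{ for }1\le i\le j\}.
\]
These subspaces decrease with $j$, starting from $N_0=\R^k$. Since rank is lower semicontinuous, every non-empty open set contains a ball on which all their dimensions are constant. It suffices to show that $N_k=\{0\}$ on such a ball.

Otherwise $N_j=N_{j+1}\ne\{0\}$ on the ball for some $j\le k-1$. The subspace $N_j(t)$ is a $C^1$ function of $t$. Let $v(t)$ be a $C^1$ section of it, and differentiate $\partial_{v(t)}D^if(t)=0$ in a direction $e$, for $1\le i\le j$. The term in which the derivative falls on $f$ vanishes because $v(t)\in N_{j+1}(t)$. Hence $\partial_ev(t)\in N_j(t)$. A subbundle which contains the derivatives of all its sections is constant, so $N_j$ does not depend on $t$.

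Fix $0\ne v\in N_j=N_{j+1}\subset N_1$. Then $\partial_vf$ is a constant $c$ on the ball. Translating a small piece of the graph by a small multiple of $(v,c)$ keeps it in the graph, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{smooth}]
Suppose that $A'+v\subset\Gamma$, and let $W$ be a ball disjoint from $W+v$. Definition \ref{def:eff}(a) gives $E+A'\supset W$, so $E+\Gamma\supset W+v$. Thus (b) fails for Lebesgue measure.

Conversely, suppose that there are no such $A'$ and $v$. By Lemma \ref{rank}, we may replace $A$ by a dense relatively open subset and assume that $-A$ is locally the graph of a map $f$ for which $(Df,\dots,D^kf)$ is an immersion. Write $\Gamma=\bigcup_l\Gamma_l$, where $\Gamma_l$ is a compact subset of a $C^{k+1}$ submanifold $M_l$. Define $Z^l$ and $F$ by \eqref{transl}, and let $G=Z^l\cap(X\times L)$ with $L$ compact and disjoint from $W$. Again we verify the hypothesis of Lemma \ref{local} at $(x,y)\in F$ and $(x,y')\in G$.

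If $y-A$ and $y'-M_l$ do not have contact of order $k+1$ at $x$, we argue as for Theorem \ref{contact}. Suppose that they do. In the coordinates used for $f$, the manifold $-M_l$ is the graph of a map $g$ near $x-y'$. Contact of order $k+1$ implies that $(Dg,\dots,D^kg)$ is an immersion at the corresponding point, so it is one-to-one nearby. For $z=(a,b)$ write $f_z(t)=b+f(t-a)$ and $g_z(t)=b+g(t-a)$. A small compact neighborhood $G'$ of $(x,y')$ in $G$ has the form
\[
G'=\{(t,g_z(t),z):(t,z)\in R\},
\]
where $R$ is compact and $(t,z)\mapsto j^{k+1}g_z(t)$ is one-to-one on $R$. This map is therefore a homeomorphism onto its image. Let $F'$ be a neighborhood of $(x,y)$ in $F$ whose fibers are graphs of the maps $f_z$ over open sets.

Given $\e>0$, choose a compact totally disconnected $L'\subset L$ with $\mu(L\setminus L')<\e$. To do so, remove thin open slabs around a dense sequence of $\mu$-null hyperplanes perpendicular to each coordinate axis. Let $\cJ$ be the set of $(k+1)$-jets coming from $R'=R\cap(\R^k\times L')$.

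Let $z\in W$, and suppose that $j^{k+1}f_z(t)\in\cJ$ for all $t$ in a ball. Then $j^{k+1}f_z(t)=j^{k+1}g_{z'(t)}(t)$, where $(t,z'(t))\in R'$ and $z'(t)$ is continuous. Since $L'$ is totally disconnected, $z'(t)$ is a constant $z'$, and $z'\ne z$. So an open piece of $z-A$ lies in $z'-\Gamma$, contrary to our assumption.

Thus $j^{k+1}f_z(t)\notin\cJ$ for a dense set of $t$. Lemma \ref{jets}, applied to $R'$, gives an open set $D$ which meets every fiber of $F'$ in a dense subset and satisfies $\mu(\Phi_{G'}(D))<2\e$. Hence $F'\perp G'$, and Lemmas \ref{local} and \ref{baire} finish the proof.
\end{proof}

\appendix
\section{Proof of the smooth counterexample in Theorem \ref{counter}}
The fiber of $(a,b)$ is the graph of $t\mapsto b+\psi(a,t)$. We encode $a$ in bumps on this graph, in such a way that reading it requires many bumps at once. The tools are additive secret sharing and an elementary case of the principle that product sets can hardly distinguish limited independence from full independence; see \cite{EGLNV}.

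\subsection*{The code}
Define finite abelian groups $\Sigma_0=\Z/2\Z$ and $\Sigma_j=\Sigma_{j-1}^{n_j}$, where $n_j\ge2$ is chosen so that
\begin{equation}\label{nj}
(1-1/\#\Sigma_{j-1})^{n_j-1}\le2^{-j-3}.
\end{equation}
Let $\Sigma$ be the compact group of sequences $(w_j)_{j\ge0}$, $w_j\in\Sigma_j$, in which the letters $w_{j,1},\dots,w_{j,n_j}$ of $w_j$ sum to $w_{j-1}$ for each $j\ge1$. Every $w_{j-1}$ has the same number of possible successors. Repeatedly splitting intervals into that many equal subintervals, with very small gaps, gives a Cantor set $C\subset\R$ of positive length. It comes with a homeomorphism $a\mapsto(w_j(a))$ onto $\Sigma$ which takes normalized length to Haar measure. Let $C_\iota=\{a\in C:w_0(a)=\iota\}$ for $\iota=0,1$.

Fix injections $\theta_j:\Sigma_{j-1}\to[0,1]$. For $i\le n_j$, extend the locally constant function $\theta_j(w_{j,i}(a))$ from $C$ to a smooth function $c_{j,i}$ on $\R$. Let $\chi$ be a smooth function with zero set $C$, and put $c_{j,n_j+1}(a)=\chi(a)$ and $c_{j,n_j+2}(a)=a\chi(a)$. If $a\ne a'$, then
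\begin{equation}\label{distinct}
(c_{j,i}(a))_i\ne(c_{j,i}(a'))_i\qquad\text{for all large }j.
\end{equation}
Indeed, the last two coordinates differ unless $a,a'\in C$. In that case we use the fact that $w_j$ determines all earlier words.

\subsection*{The family}
Let $I_1,I_2,\dots$ list each bounded open rational interval infinitely often. We inductively choose smooth bumps $\varphi_{j,i}$, $1\le i\le n_j+2$. The constants and the bumps of levels below $j$ span a finite-dimensional space. So there is a finite set $T_j\subset I_j$ such that any function in this space which vanishes on $T_j$ vanishes on $I_j$.

Choose the bumps of level $j$ with disjoint supports in $I_j$, and choose points $t_{j,i}$ with $\varphi_{j,i}(t_{j,i})\ne0$. We require the supports to avoid $T_1,\dots,T_j$ and all points $t_{j',i'}$ with $j'<j$. Scale these bumps so that $|\varphi_{j,i}|\le2^{-j}$ and the $j$th term of
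\[
\psi(a,t)=\sum_{j\ge1}\ \sum_{i=1}^{n_j+2}c_{j,i}(a)\varphi_{j,i}(t)
\]
has $C^j$ norm at most $2^{-j}$ on $[-j,j]\times\R$. Then $\psi$ is smooth.

Suppose that $\psi(a,\cdot)-\psi(a',\cdot)$ is constant on $I_j$. Evaluating on $T_j$ shows that the terms of levels below $j$ already sum to that constant on $T_j$, and hence on $I_j$. Evaluating at $t_{j,i}$ then gives $c_{j,i}(a)=c_{j,i}(a')$ for all $i$. Every interval contains $I_j$ for infinitely many $j$, so \eqref{distinct} shows that fibers with $a\ne a'$ share no arc. Distinct fibers with the same $a$ are disjoint. This proves (a).

\subsection*{Failure of efficient covering}
Let $W=C_0\times[0,1]$. Suppose that $\Phi(E)\supset W$ and that $\Phi(E)\setminus W$ is null. By Fubini's theorem, there are $b\in[0,1]$ and a compact $L\subset C_1$ with $|L|>|C_1|/2$ such that $Z_{(a,b)}$ misses $E$ for all $a\in L$. The open set $D=\R^2\setminus\bigcup_{a\in L}Z_{(a,b)}$ contains $E$, so it meets $Z_{(a,b)}$ for every $a\in C_0$.

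For an arbitrary sequence $u\in\prod_{j\ge1}\Sigma_j$ and a set $H\subset\R^2$, put
\[
g_u=b+\sum_{j\ge1}\sum_{i=1}^{n_j}\theta_j(u_{j,i})\varphi_{j,i},\qquad\cM(H)=\{u:\gr g_u\cap H=\varnothing\}.
\]
The map $u\mapsto g_u$ is continuous in the uniform norm. So $\cM(H)$ is closed if $H$ is open, and open if $H$ is compact. Let $\PP_\iota$ be the law of $(w_j(a))_{j\ge1}$ for $a$ uniform in $C_\iota$. By the choice of $D$,
\begin{equation}\label{gap}
\PP_0(\cM(D))=0,\qquad\PP_1(\cM(D))>1/2.
\end{equation}

Let $\PP_\iota^j$ be the law under which $u_1,\dots,u_j$ are distributed as under $\PP_\iota$, while the later words are uniform and independent of everything else. Then $\PP_0^0=\PP_1^0=:\PP$, and $\PP^j_\iota\to\PP_\iota$ weakly. We claim that for $H$ open or compact,
\begin{equation}\label{hybrid}
|\PP_\iota^j(\cM(H))-\PP_\iota^{j-1}(\cM(H))|\le2^{-j-3}.
\end{equation}
Condition on all words other than $u_j$; these have the same law under both measures. The bumps of level $j$ have disjoint supports, so the values of $u_j$ for which $u\in\cM(H)$ form a product set $B_1\times\dots\times B_{n_j}$, possibly empty. Under one measure $u_j$ is uniform, and under the other it is uniform subject to a prescribed sum. In either case, any $n_j-1$ letters are independent and uniform. If some $B_i$ is all of $\Sigma_{j-1}$, the two conditional probabilities are equal. Otherwise both are at most the left side of \eqref{nj}. This proves \eqref{hybrid}.

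Sum \eqref{hybrid} and pass to the weak limit. Since $\cM(D)$ is closed, we get
\[
\PP(\cM(D))\le\PP_0(\cM(D))+\tfrac18=\tfrac18.
\]
For compact $H\subset D$ the set $\cM(H)$ is open, so
\[
\PP_1(\cM(D))\le\PP_1(\cM(H))\le\PP(\cM(H))+\tfrac18.
\]
As $H$ increases to $D$, the sets $\cM(H)$ decrease to $\cM(D)$. Hence $\PP_1(\cM(D))\le1/4$. This contradicts \eqref{gap} and proves (b). \qed

\end{document}
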